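\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\conv}{conv}
\title{Convexifying a Polyhedral Sphere Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every simple polygon can be made convex by moving its vertices without
creating a self-intersection, and Guan showed that centroid moves suffice.
That work reduces the problem for polyhedra to the connectivity of their
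realization spaces, which it leaves open. We prove that, for every fixed
$d\ge3$, it is PSPACE-complete to decide whether an embedded simplicial
$(d-1)$-sphere in $\R^d$ can be made convex, or can be deformed to a second
given realization. Edge lengths are free and no vertex is pinned. The result
holds for arbitrary vertex motions and for vertex- and volume-centroid moves,
and in $\R^3$ it holds already for stacked spheres. Some spheres can be made
convex only in $2^{n^{\Omega(1)}}$ linear steps, and every finite complex is
a retract of the realization space of a sphere.

The source of rigidity is a theorem on lines: an $\eta$-dense family whose
members must remain disjoint in a slab can move only by $O(\eta)$, up to a
projective transformation. We thread a thin sphere through such a family and
use it to hold in place a mechanism, which in turn holds the two ends of the
sphere.
\end{abstract}

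\noindent\textbf{Keywords.} Polyhedron morphing; linear isotopy; realization
spaces; centroid control; PSPACE-completeness.

\section{Introduction}\label{sec:intro}

Problem~60 of The Open Problems Project~\cite{TOPP} concerns making a polygon
regular by moves toward or away from its centroid. Guan~\cite{Guan} solved it
and proved that any two simple $n$-gons of equal orientation are joined by
such moves through simple polygons. The control theory in~\cite{Guan} works
in all dimensions and identifies the reachability classes of polyhedra with
the components of their realization spaces. The connectivity of these spaces
is the closing question of that paper. We show that the planar picture fails
from dimension three on, even for spheres, and we determine the complexity of
reachability.

\paragraph{Model.}
Let $K$ be a simplicial $(d-1)$-sphere with $n$ vertices. A
\emph{realization} of $K$ is a configuration $P\in(\R^d)^n$ whose simplexwise
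linear extension is injective; equivalently, vertex-disjoint faces have
disjoint images. The realizations form an open set $\cE(K)$. A realization is
\emph{convex} if each facet has all remaining vertices strictly on one side
of its hyperplane. A \emph{morph} is a path in $\cE(K)$, and a \emph{linear
step} is a morph along a segment of $(\R^d)^n$. We call $P$
\emph{convexifiable} if a morph joins it to a convex realization.

A $2$-sphere is \emph{stacked} if it arises from the boundary of a
tetrahedron by repeatedly inserting a vertex into a triangle. This is a
condition on $K$ alone. A \emph{vertex-centroid move} or
\emph{volume-centroid move} runs the flow $\dot p_i=p_i-c(P)$ of a single
vertex for a finite time, forward (outward) or backward (inward). Here $c(P)$
is the centroid of the vertices or of the enclosed solid, respectively.
Coordinates in decision problems are rational and written in binary.

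\paragraph{Results.}
Our main theorem places no restriction on how the vertices move.

\begin{theorem}[Complexity of morphing]\label{thm:main}
For every fixed $d\ge3$, the following problems are PSPACE-complete.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Given $K$ and $P\in\cE(K)$, decide whether $P$ is convexifiable.
\item Given $K$ and $P,Q\in\cE(K)$, decide whether a morph joins $P$ to $Q$.
\end{enumerate}
Hardness holds when $K$ is the $(d-3)$-fold suspension of a stacked
$2$-sphere.
\end{theorem}

The same construction gives two statements that do not involve complexity
classes. The first shows in particular that some stacked spheres in $\R^3$
cannot be made convex at all.

\begin{theorem}[Topology and length of morphs]\label{thm:topology}
Fix $d\ge3$. Among $(d-3)$-fold suspensions $K$ of stacked $2$-spheres, the
following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
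\item Every nonempty finite simplicial complex is homeomorphic to a retract
      of some $\cE(K)$. The retract can be chosen to contain no
      convexifiable realization.
\item For some $c>0$ and arbitrarily large $n$, there is a convexifiable
      realization with $n$ vertices that cannot be made convex in fewer than
      $2^{n^c}$ linear steps.
\end{enumerate}
\end{theorem}

\begin{corollary}[Centroid control of polyhedra]\label{cor:centroid}
For every fixed $d\ge3$, it is PSPACE-complete to decide whether finitely
many vertex-centroid moves within $\cE(K)$ make a given realization convex.
The same holds for volume-centroid moves, and for either kind of move
restricted to be inward or restricted to be outward. When vertex-centroid
moves succeed, $2^{n^c}$ of them may be necessary.
\end{corollary}

\paragraph{Approach.}
A realization has no rigid parts, and the cycles on a sphere in $\R^3$ are
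neither knotted nor linked. We therefore have to create rigidity from
disjointness alone, and Section~\ref{sec:lines} does so for dense families of
lines. Section~\ref{sec:skeleton} builds a polygonal path that runs through
such a family and through a mechanism for independent set reconfiguration.
A path could escape by retracting from its ends, so each end carries a
triangle, which is held by latches belonging to the path itself. The latches
open only if the reconfiguration problem is solved
(Section~\ref{sec:lock}). Section~\ref{sec:sphere} thickens the path into a
stacked sphere that unravels once the latches are open, and
Section~\ref{sec:proofs} deduces the results.

\paragraph{Related work.}
Equivalent plane triangulations can be morphed into one
another~\cite{Cairns}, and $O(n)$ linear steps suffice~\cite{Alamdari}. The
convex realizations of a $2$-sphere with a given orientation form a connected
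set~\cite{Steinitz}, and the space of smooth embeddings $S^2\to\R^3$ is
homotopy equivalent to $\mathrm O(3)$~\cite{Hatcher}. The closest earlier
work is by Starbird, who found a complex with two linear embeddings in $\R^3$
that are isotopic but not joined by a morph~\cite{StarbirdA}, and proved that
a morph exists after subdivision~\cite{StarbirdB}. Knoblauch~\cite{Knoblauch}
gave a trivial link of spanning arcs with no linear unlinking. We know of no
earlier example of this kind for a $2$-sphere.

PSPACE-hardness of motion planning is known for systems with rigid
parts~\cite{Reif,Alt}, and planar morphing is NP-hard among fixed
obstacles~\cite{Firman}. Our upper bound is an application of Canny's
work~\cite{Canny88,Canny93}. The use of linearized contacts near a
self-touching position follows Connelly, Demaine and Rote~\cite{CDR}.
Theorem~\ref{thm:lines} can be viewed as a discrete, one-sided relative of
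the classical description of incidence-preserving maps of lines~\cite{Chow},
and Theorem~\ref{thm:topology}(i) is in the spirit of Mn\"ev's
universality theorem~\cite{Mnev}.

\section{A rigidity criterion for families of lines}\label{sec:lines}

We call the third coordinate $z$ of $\R^3$ the height, and identify a
nonhorizontal line with the affine map $X:\R\to\R^2$ giving its position at
each height. These maps form a four-dimensional vector space. Put
\[
 |X|^2=|X(0)|^2+|X(1)|^2,\qquad \det X=\det(X(0),X(1)),\qquad
 \B=\{X:|X|<1\}.
\]
A line is \emph{admissible} if $|X|\le1$, or if $|X|\le2$ and
$|X(1/2)|\le2/3$.

We fix a rational \emph{frame} once and for all. It consists of five points
$g_1,\ldots,g_5$ with heights in $[2,3]$, no four coplanar, and two lines of
$\B$ through each of them. Frame lines through different $g_j$ are disjoint,
and none meets the $z$-axis. A generic configuration, shrunk horizontally,
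has these properties.

\begin{theorem}[Dense families are rigid]\label{thm:lines}
There are constants $C,\eta_0>0$ with the following property. Let
$0<\eta\le\eta_0$, and let $\cL$ be a finite set of admissible lines that
contains the frame lines and a line within $\eta$ of each point of $\B$. Let
each $X\in\cL$ move continuously through nonhorizontal lines $X_t$, with
$X_0=X$. Suppose that no two lines ever meet in the slab $1/3\le z\le2/3$,
and that each frame line always passes through its point $g_j$. Then
$|X_t-X|\le C\eta$ for all $X\in\cL$ and all $t$.
\end{theorem}

\begin{proof}
Otherwise, for each positive integer $\nu$ there is a counterexample
$\cL_\nu$ with $C=\nu$ and $\eta=\eta_\nu\le\nu^{-2}$. Stop it at the first
time $t$ when the largest displacement equals $\delta_\nu=\nu\eta_\nu$, and
put $v_\nu(X)=(X_t-X)/\delta_\nu$. Then
\[
 \delta_\nu\to0,\qquad \eta_\nu=o(\delta_\nu),\qquad
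 \max_{X\in\cL_\nu}|v_\nu(X)|=1.
\]
Lines with subscript $\nu$ will belong to $\cL_\nu$.

\emph{One-sided constraints.}
Let $W_{z,e}$ be the map $\zeta\mapsto(\zeta-z)e$. Say that $Y$
\emph{crosses $X$ at $(z,e)$} if $Y-X=W_{z,e}$ with $1/3<z<2/3$ and $e\ne0$.
The derivative of $\det$ at $W_{z,e}$ is the nonzero functional
\[
 \phi_{z,e}(V)=\det(V(z),e).
\]
Let $X_\nu\to X$ and $Y_\nu\to Y$, where $Y$ crosses $X$ at $(z,e)$. A map
near $W_{z,e}$ with zero determinant vanishes at a height near $z$. For large
$\nu$, the motion therefore preserves the sign of $\det(Y_\nu-X_\nu)$. If
this determinant is $O(\eta_\nu)$ and has sign $s$, then expanding it at the
stopping time and dividing by $\delta_\nu$ gives
\begin{equation}\label{eq:one-sided}
 s\,\phi_{z,e}\bigl(v_\nu(Y_\nu)-v_\nu(X_\nu)\bigr)\ge-o(1).
\end{equation}
If $Y\in\B$, then for any given $X_\nu\to X$ and either sign $s$, a suitable
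sequence $Y_\nu\to Y$ exists. Indeed, the implicit function theorem gives
lines tending to $Y$ for which the determinant is $s$ times a large constant
multiple of $\eta_\nu$, and we round these to $\cL_\nu$. If $Y$ also crosses
$Z=\lim Z_\nu$ at $(z',e)$ with $z'\ne z$, the signs for $X_\nu$ and $Z_\nu$
can be prescribed simultaneously, because $\phi_{z,e}$ and $\phi_{z',e}$ are
linearly independent.

\emph{Compactness.}
Let $X_\nu\to X\in\B$. Choose $z\in(1/3,2/3)$, a small $e\ne0$, and
$z'\ne z$ close to $z$, so that $Y=X+W_{z,e}$ and $Z=Y-W_{z',e}$ lie in $\B$.
Fix $Z_\nu\to Z$. Take $Y_\nu\to Y$ with sign $s$ for $X_\nu$ and sign $-s$
for $Z_\nu$, and add the two inequalities~\eqref{eq:one-sided}. The affine
map $v_\nu(Y_\nu)$ has slope at most $2$, and both values of $s$ are
available, so
\[
 \bigl|\phi_{z,e}(v_\nu(X_\nu))-\phi_{z',e}(v_\nu(Z_\nu))\bigr|
 \le2|e||z-z'|+o(1).
\]
The same bound, with the same $Z_\nu$, holds for any other sequence
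$X_\nu'\to X$. Letting $z'\to z$ shows that
$\phi_{z,e}(v_\nu(X_\nu)-v_\nu(X_\nu'))\to0$. The functionals $\phi_{z,e}$
span the dual space, so $v_\nu(X_\nu)-v_\nu(X_\nu')\to0$.

This holds along every subsequence, so the $v_\nu$ are asymptotically
equicontinuous on $\B$. By the Arzel\`a--Ascoli argument we may assume that
there is a continuous $v$ on $\B$ such that $v_\nu(X_\nu)\to v(X)$ whenever
$X_\nu\to X\in\B$. Now let $X_\nu$ tend to any admissible $X$, with
$v_\nu(X_\nu)\to V$. Applying~\eqref{eq:one-sided} with both signs gives
\begin{equation}\label{eq:two-sided}
 \phi_{z,e}(v(Y)-V)=0\qquad\text{whenever $Y\in\B$ crosses $X$ at $(z,e)$.}
\end{equation}

\emph{The limit vanishes.}
For $X\in\B$, equation~\eqref{eq:two-sided} reads
$\phi_{z,e}(v(X+W_{z,e})-v(X))=0$. It is linear and invariant under
translation of $X$, so the mollifications $\tilde v$ of $v$ satisfy it on
smaller balls. Let $\langle\cdot,\cdot\rangle$ be the bilinear form of
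$\det$, which has signature $(2,2)$. Scaling $e$ to zero shows that the
quadratic form $W\mapsto\langle W,D\tilde v_XW\rangle$ vanishes at all
$W_{z,e}$ with $1/3<z<2/3$. These vectors are Zariski dense in the
irreducible quadric $\det=0$, so the form is a multiple of $\det$. Thus
$\tilde v$ is a conformal Killing field. By Liouville's theorem, these fields
form a space of dimension $15$ on any ball in a flat four-dimensional space,
in any signature~\cite[Chapter~1]{Schottenloher}.

Projective transformations of $\R^3$ preserve incidence of lines, so each
$A\in\mathfrak{sl}_4(\R)$ induces such a field. Suppose that the induced
field keeps each frame line through its point $g_j$ to first order. The
velocity of $g_j$ under $A$ is then parallel to two distinct lines through
$g_j$, and hence is zero. So $A$ has five eigenvectors in general position,
which forces $A=0$. In particular $\mathfrak{sl}_4(\R)$ acts faithfully, and
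it accounts for all $15$ dimensions. A finite-dimensional space of functions
is closed, so $v$ is itself induced by some $A$. For a frame line $X$, each
$v_\nu(X)$ vanishes at the height of its frame point, and so does $v(X)$.
Hence $A=0$ and $v=0$.

Finally, choose $X_\nu$ with $|v_\nu(X_\nu)|=1$, and pass to a subsequence
with $X_\nu\to X$ and $v_\nu(X_\nu)\to V$. Some line of $\B$ crosses $X$.
For $|X|\le1$ this holds because the vectors $\pm W_{z,e}$ span the space of
lines and can be scaled. Otherwise the vertical line through $X(1/2)$ serves,
as its norm is at most $2\sqrt2/3<1$. By~\eqref{eq:two-sided},
$\det(V(z),e)=0$ on a nonempty open set of pairs $(z,e)$. Hence $V=0$,
contradicting $|V|=1$.
\end{proof}

Any number of further admissible lines may be added to $\cL$ without changing
$C$. This allows the segments that connect a dense family into a path to be
held by the family itself.

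\section{A skeleton for independent sets}\label{sec:skeleton}

\paragraph{The discrete problem.}
Let $\Gamma$ be a graph on $\{1,\ldots,m\}$, where $m\ge2$, and let
$1\le k\le m$. A \emph{state} is an independent set with at least $k$
elements; we assume that one exists. Two states are \emph{adjacent} if they
differ by adding or removing one vertex. Vertex $m$ is called the \emph{key}.
Put $\gamma=1/(10m)$ and
\begin{align*}
 Z&=\Bigl\{x\in[0,1]^m:\ \min(x_i,x_j)\le0\text{ for }ij\in E(\Gamma),\
      \textstyle\sum_ix_i\ge k\Bigr\},\\
 Z_\gamma&=\Bigl\{x\in[-\gamma,1+\gamma]^m:\ \min(x_i,x_j)\le\gamma
      \text{ for }ij\in E(\Gamma),\ \textstyle\sum_ix_i\ge k-\gamma\Bigr\}.
\end{align*}
The indicator vectors of adjacent states are joined by a segment in $Z$.
Conversely, for $x\in Z_\gamma$ the set $I(x)=\{i:x_i>\gamma\}$ is a state,
since it is independent and $k-\gamma\le|I(x)|+m\gamma$. Moreover,
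\begin{equation}\label{eq:support}
 I(x')\supseteq I(x)\qquad\text{for all $x'$ near $x$.}
\end{equation}
Along a path in $Z_\gamma$, the state $I(x)$ therefore stays in one component
of the adjacency graph.

\paragraph{Scales.}
A positive number is \emph{moderate} if it lies between $m^{-O(1)}$ and
$m^{O(1)}$. Our generic choices are made from grids of polynomial size, so
that the nonzero distances, angles and determinants they determine are
moderate. Appendix~\ref{app:generic} describes these choices and verifies the
conditions (G1)--(G4) below. We use three moderate parameters
$\sigma\gg\rho\gg\varepsilon$, chosen in this order. Each is the reciprocal
of an integer that is large in terms of everything built before it. From now
on, the constant in a term $O(\sigma^j)$, $O(\rho^j)$ or $O(\varepsilon^j)$
is moderate and depends only on what was built before that parameter. Put
\[
 \tau=\rho^3,\qquad \eta=\rho^4.
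\]
We first describe a \emph{rest position}, in which certain segments touch.

\paragraph{Plates and rods.}
The \emph{plates} are two disjoint triangles $T=p_0p_{-1}q$ and $T'$ in the
plane $z=4$. Each has a \emph{stem}, a nonhorizontal line through one of its
vertices. The stem of $T$ passes through $p_0$, and its lower half is
separated from $q$ by the vertical plane through $p_0p_{-1}$.

A \emph{rod} is a nonhorizontal segment $bb'$ together with two skew
nonhorizontal lines through its ends, called \emph{guides}. Let $u,u'$ be
their direction vectors with vertical component $1$. In \emph{position}
$w\in\R^2$, the rod has ends $b+\rho w_1u$ and $b'+\rho w_2u'$. Its point
$(1-s)b+sb'$ is then displaced by $\rho D_sw$, where
\[
 D_sw=(1-s)w_1u+sw_2u'.
\]
For $0<s<1$, the map $D_s$ induces an isomorphism
$\R^2\to\R^3/\R(b'-b)$.

There are three kinds of \emph{node rods}: a \emph{variable} for each
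$i=1,\ldots,m$, an \emph{adder} for each $i=2,\ldots,m$, and five
\emph{latches} for each of the six plate edges. To place the latches of an
edge, use affine coordinates $(\xi_1,\xi_2)$ on the horizontal plane in which
the edge has ends $(\pm3,0)$ and the centroid of its plate is $(0,1)$. Put
$\xi_3=z-4$, and let
\begin{equation}\label{eq:latches}
 (s_j,\mu_j)_{j=0}^4=(0,0),\,(1,2),\,(-1,-2),\,(2,-1),\,(-2,1),\qquad
 \lambda_j=\xi_2-\mu_j\xi_3.
\end{equation}
Latch $j$ has its first end at $(s_j,0,0)$ and its first guide in the plane
$\lambda_j=0$. Its second end satisfies $\lambda_0>0$ if $j=0$, and
$\lambda_j<0$ if $j\ge1$.

We write $x_i$ for the coordinate $w_1$ of variable $i$, and $h$ for the
coordinate $w_1$ of a latch. Adder $i$ will have linear coordinates
$y_i,y_i'$. We want to enforce
\begin{equation}\label{eq:requirements}
\begin{gathered}
 \min(x_i,x_j)\le0\quad(ij\in E(\Gamma)),\qquad
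 1-2x_m\le h\quad(\text{each latch}),\\
 y_2\le x_1,\qquad y_i\le y_{i-1}+y_{i-1}'\quad(i\ge3),\qquad
 y_i'\le x_i\quad(i\ge2).
\end{gathered}
\end{equation}
Each of these requirements involves two nodes. It receives its own rod,
called a \emph{link}, which crosses both nodes at points interior to the rods
concerned. All crossing points, and all rod ends except the first ends of
latches, have heights in $(2,3)$.

\paragraph{Ports.}
Suppose that a node $bb'$ and a link $\tilde b\tilde b'$, with directions
$r=b'-b$ and $\tilde r=\tilde b'-\tilde b$, cross at parameters $s$ and
$\tilde s$. The two \emph{ports} of the crossing are the linear functionals
\[
 \ell(w)=\det(r,\tilde r,D_sw),\qquad
 \tilde\ell(\tilde w)=\det(r,\tilde r,\tilde D_{\tilde s}\tilde w).
\]
We impose two conditions of general position.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep]
\item Two lines of the rest position, not both plate edges, are distinct, and
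      are skew unless a common point has been prescribed.
\item The ports on each adder, and those on each link, are pairwise linearly
      independent.
\end{enumerate}
An adder has at most three ports. By (G2), its coordinates can be chosen so
that these are nonzero multiples of $y_i$, $y_i'$ and $y_i+y_i'$, matching
the three uses of the adder in~\eqref{eq:requirements}. A port on a variable
or latch has a nonzero coefficient of $w_1$, because the link is skew to the
first guide. We will confine these rods to $w_2=0$.

Given this confinement, each requirement in~\eqref{eq:requirements} takes the
form $A+A'\le0$ or $\min(A,A')\le0$, where $A$ and $A'$ are nonconstant
affine functions of the two node ports of its link. If $A=a\ell+a_0$, put
$B=a\tilde\ell+a_0-\sigma$, so that
\begin{equation}\label{eq:gap}
 a(\tilde\ell-\ell)=B-A+\sigma,
\end{equation}
and define $B'$ likewise. By (G2), $(B,B')$ are affine coordinates on the
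positions of the link. The \emph{local conditions} on the rods are as
follows.
\begin{itemize}[nosep]
\item A link satisfies $B+B'\le0$ or $\min(B,B')\le0$, according to its
      requirement.
\item A variable satisfies $0\le w_1\le1$ and $w_2=0$, and a latch satisfies
      $w_2=0$.
\item The last adder satisfies $y_m+y_m'\ge k$.
\item Every rod satisfies $\|w\|_\infty\le M$.
\end{itemize}
For $x\in Z$, define positions $w(x)$ of all rods as follows. The variables
have the values $x_i$, the latches have $h=1-2x_m$, and both have $w_2=0$.
The adders have $y_i=x_1+\cdots+x_{i-1}$ and $y_i'=x_i$, and the links have
$B=A$ and $B'=A'$. Let $M$ be a moderate integer that bounds these positions
for all $\sigma\le1$. Then $w(x)$ is continuous and satisfies all local
conditions.

A \emph{clause} is a condition $\min(f,f')\le0$ on the position of one rod,
where $f,f'$ are affine with independent linear parts. An inequality $f\le0$
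is equivalent to the two clauses $\min(f,1\pm g)\le0$, for any linear $g$
independent of the linear part of $f$. We write all local conditions as
clauses in this way.

Suppose that every clause holds with $2\sigma$ in place of $0$, and that
$A\le B+2\sigma$ and $A'\le B'+2\sigma$ on every link. Then the local
conditions and~\eqref{eq:requirements} hold up to $O(\sigma)$, and so does
$\sum_ix_i\ge k$. We choose $\sigma$ small enough that this implies
\begin{equation}\label{eq:logic}
 x\in Z_\gamma,\qquad h\ge1-2x_m-\gamma\ \text{ on each latch},\qquad
 \|w\|_\infty\le M+\tfrac12\ \text{ on each rod}.
\end{equation}

\paragraph{Stops.}
Each clause $\min(f,f')\le0$ is enforced by a \emph{stop}, a pair of
downward rays with a common tip. At rest, the tip is a generic point
$(1-s)b+sb'$ of the rod. It is taken from an interior subsegment, fixed
before $\sigma$, with heights in $(2,3)$. Let $e,e'$ be the basis of $\R^2$
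dual to the linear parts of $f,f'$. The directions $l,l'$ of the rays are the
vectors with vertical component $-1$ that are congruent to $D_se,D_se'$
modulo $b'-b$. We perturb them horizontally by at most $\sigma^2$ to maintain
(G1).

Now shrink the whole construction horizontally by a moderate factor, carrying
the coordinates $\xi$ along. Between heights $0$ and $5$ it then lies in a
cylinder about the $z$-axis that has radius at most $1/100$ and misses the
frame lines. Choose $\rho$, and make two adjustments.
\begin{itemize}[nosep]
\item Translate each stop by $\rho D_sw^0$, where $f(w^0)=f'(w^0)=\sigma$.
\item Translate latch $j$ and its guides in the $\xi_2$-direction, by $\tau$
      if $j=0$ and by $-\tau$ if $j\ge1$.
\end{itemize}

\paragraph{The path.}
A \emph{leg} is the part of a guide, stop ray, frame line or stem that runs
from the rod end, tip, frame point or plate down to height $0$. Each rod with
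its two legs is a polygonal arc, as is each stop and each frame point with
its two legs. Add $O(\eta^{-4})$ \emph{dense segments} from height $0$ to
height $1$, whose lines lie in $\B$ and come within $\eta$ of every point of
$\B$.

List all these pieces, starting with the stem of $T$ and ending with that of
$T'$. Join consecutive pieces by zigzags between the planes $z=0$ and $z=1$,
each using two or three new vertices within $1/3$ of the $z$-axis. The result
is a path $p_0p_1\cdots p_N$. The \emph{skeleton} $G$ is this path together
with the six plate edges. Legs, dense segments and zigzag edges are its
\emph{long edges}. Their lines are admissible and form a family as in
Theorem~\ref{thm:lines}.

Write $G[w]$ for the skeleton with its rods in positions $w$, and put
$G(x)=G[w(x)]$. Only rod ends depend on $w$, so the lines of the long edges
do not. Write $T'=p_Np_{N+1}p_{N+2}$ and put $p_{-2}=p_{-1}+(0,0,1)$. The
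dense segments and zigzags are chosen to satisfy two more conditions.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep,start=3]
\item Vertex-disjoint edges are disjoint in $0\le z\le1$. At each vertex of
      height $0$ or $1$, the angle between the two incident lines is at least
      an absolute constant.
\item For $\|w\|_\infty\le M+1$, any four consecutive points of
      $p_{-2},\ldots,p_{N+2}$ span a tetrahedron of moderate volume, with
      orientation independent of $w$. The points $p_{N+1},p_{N+2}$ lie
      strictly on the same side of the plane $p_{N-2}p_{N-1}p_N$.
\end{enumerate}

\paragraph{Contacts.}
Given any placement of the vertices of $G$ in $\R^3$, we read positions $w$,
and hence $x$ and $h$, from the heights of the rod ends. The placement is
\emph{$\theta$-close} if each vertex is within $\theta$ of its place in
$G[w]$. Consider a $\rho^2$-close placement with $\|w\|_\infty\le M+1$.

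At a crossing of a node and a link, the determinant
$\det(b'-b,\tilde b'-\tilde b,\tilde b-b)$ of the actual ends equals
$\rho(\tilde\ell-\ell)+O(\rho^2)$. By~\eqref{eq:gap}, it is a fixed nonzero
multiple of
\begin{equation}\label{eq:link-contact}
 B-A+\sigma+O(\rho).
\end{equation}
It vanishes exactly when the two rods meet.

At a stop, the line of the rod meets the plane of the stop in a point
$o+\alpha l+\alpha'l'$, where $o$ is the actual tip and $l,l'$ are the actual
leg directions with vertical component $-1$. Since
$D_s(w-w^0)=(f(w)-\sigma)D_se+(f'(w)-\sigma)D_se'$, we have
\begin{equation}\label{eq:stop-contact}
 \rho^{-1}(\alpha,\alpha')
 =\bigl(f(w)-\sigma,\,f'(w)-\sigma\bigr)+O(\sigma^2)+O(\rho).
\end{equation}
The rod meets the stop exactly when $\min(\alpha,\alpha')=0$. By the choice
of scales, the errors in~\eqref{eq:link-contact}
and~\eqref{eq:stop-contact} are less than $\sigma/2$.

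\begin{lemma}[Intended placements]\label{lem:intended}
For $x\in Z$, vertex-disjoint edges of $G(x)$ are at moderate distance,
uniformly in $x$. All quantities~\eqref{eq:link-contact} are positive, and
$\min(\alpha,\alpha')<0$ at every stop.
\end{lemma}

\begin{proof}
In $G(x)$, each quantity~\eqref{eq:link-contact} is at least $\sigma/2$, and
$\min(\alpha,\alpha')\le-\rho\sigma/2$ at each stop. Latch $j$ and its first
leg lie in the half-space
\begin{equation}\label{eq:half-space}
 \lambda_0\ge\tau\quad(j=0),\qquad \lambda_j\le-\tau\quad(j\ge1),
\end{equation}
whereas $\lambda_j=0$ on the plate edge. This covers all vertex-disjoint
pairs that touch at rest. Other pairs from the rest position or the frame are
at a distance much larger than their displacement $O(\rho)$. Pairs involving
a dense segment or a zigzag edge are covered by (G3).
\end{proof}

\section{Confinement of the skeleton}\label{sec:lock}

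We now allow every vertex of $G$ to move. To factor out projective
transformations, and to prepare for higher dimensions, we work with vectors.
A \emph{homogeneous placement} $H$ assigns a nonzero vector of $\R^4$ to each
vertex, in such a way that vertex-disjoint edges $ab$ and $a'b'$ admit no
relation
\begin{equation}\label{eq:relation}
 \beta_1H(a)+\beta_2H(b)=\beta_3H(a')+\beta_4H(b')
 \qquad(\beta_i\ge0,\ \text{not all zero}).
\end{equation}
An embedding of $G$ in $\R^3$ gives one through $p\mapsto\hat p=(p,1)$.

A \emph{normal form} of $H$ is a placement in $\R^3$ that has the frame
points at $g_1,\ldots,g_5$ and whose lift arises from $H$ by an invertible
linear map and positive rescalings of the individual vectors. A linear map
that preserves five rays in general position is scalar, so there is at most
one normal form. Its existence is an open condition, and it depends
continuously on $H$. By Cramer's rule, the coordinates of a vertex in it are
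fixed rational functions of the $4\times4$ determinants formed from that
vertex and the five frame vectors. Vertex-disjoint edges are disjoint in a
normal form.

Call a normal form
\begin{itemize}[nosep]
\item \emph{loose} if it is $\rho^2$-close, $\|w\|_\infty\le M+1$, and
      $h\ge1/4$ on every latch;
\item \emph{tight} if it is $\rho^2/2$-close, $\|w\|_\infty\le M+1/2$, and
      $h\ge1/2$ on every latch.
\end{itemize}

\begin{proposition}[Confinement]\label{prop:lock}
Let $H_t$, $0\le t\le1$, be a path of homogeneous placements that starts at
the lift of $G(x)$, where $x\in Z$ and $x_m=0$. There is a time $t_*$ such
that, for all $t\le t_*$, the placement $H_t$ has a tight normal form whose
variables $x(t)$ lie in $Z_\gamma$, and either $t_*=1$ or
$x_m(t_*)=2\gamma$.
\end{proposition}

\begin{proof}
The initial placement is tight. Let $t_*>0$ be the supremum of the times $t$
such that, throughout $[0,t]$, there is a loose normal form with
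$x_m<2\gamma$. We first show that these normal forms are tight.

\emph{Long edges.}
In a loose placement every long edge spans the slab $1/3\le z\le2/3$.
Adjacent long edges lie on distinct lines that meet outside the slab, and
nonadjacent ones are disjoint. By Theorem~\ref{thm:lines}, their lines stay
within $C\rho^4$ of the initial lines. Each rod end is thus within
$O(\rho^4)$ of the point of its guide at the same height. Every other vertex
off the plates is the intersection of two such lines. Their angle is bounded
below independently of $\rho$, by (G3) or by the construction of the stops
and the frame. These vertices therefore move by $O(\rho^4)$.

\emph{Rods.}
The quantities~\eqref{eq:link-contact} and $\min(\alpha,\alpha')$ cannot
vanish, so they keep the signs given by Lemma~\ref{lem:intended}. Hence
$A\le B+2\sigma$ and $A'\le B'+2\sigma$ on each link, and each clause holds
with $2\sigma$ in place of $0$. This yields~\eqref{eq:logic}, and in
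particular $h\ge1-5\gamma\ge1/2$.

\emph{Plates.}
In the coordinates of~\eqref{eq:latches}, the current line of a plate edge is
$\{(s,U(s),V(s)):s\in\R\}$, where $U,V$ are affine functions with
coefficients $O(\rho^2)$. Put $L_j=U(s_j)-\mu_jV(s_j)$. The determinant that
tests whether this line is coplanar with the first leg of latch $j$ is, after
normalization,
\[
 L_0-\tau+O(\rho^4)\quad(j=0),\qquad L_j+\tau+O(\rho^4)\quad(j\ge1).
\]
If it vanished, the two lines would meet within $O(\rho^2)$ of $(s_j,0,0)$.
That point would lie on the plate edge and on the leg, which reaches height
at least $4+\rho/4$. The initial signs therefore persist, and
\[
 L_0\le2\tau,\qquad L_j\ge-2\tau\quad(j\ge1).
\]
The matrix with rows $(1,s_j,\mu_j,s_j\mu_j)$, $1\le j\le4$, has nonzero
pairwise orthogonal columns. It follows that $L_1+\cdots+L_4=4L_0$, and that
$L_1,\ldots,L_4$ determine $U$ and $V$. The first fact gives
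$|L_j|\le14\tau$, and the second shows that $U,V$ have coefficients
$O(\rho^3)$. Each plate vertex lies on two such lines, so it moves by
$O(\rho^3)$. This proves tightness for $t<t_*$.

\emph{The normalization does not degenerate.}
Let $t$ increase to $t_*$ along a sequence on which the normal forms
converge, and let $H_*$ be the lift of their tight limit. The linear maps
that take the lifted normal forms to positive rescalings of $H_t$ can be
scaled to have norm $1$. Passing to a limit, we obtain a linear map $S\ne0$
with
\[
 SH_*(a)=\kappa_aH_{t_*}(a),\qquad \kappa_a\ge0,
\]
for every vertex $a$. Suppose that $Sc=0$ for a unit vector $c$.

Fix four pairs of lines in $\B$, each crossing at height $1/2$, whose four
planes have no common point in projective space. The distance from $c$ to the
linear span of one of the lifted planes is at least an absolute constant.
Approximate the corresponding pair of lines by dense segments $ab$ and
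$a'b'$. Then $H_*(a),H_*(b),H_*(a'),c$ is a basis with uniformly bounded
inverse, and $H_*(a)+H_*(b)-H_*(a')-H_*(b')=O(\rho^2)$. Expanding this vector
in the basis gives
\[
 \beta_1H_*(a)+\beta_2H_*(b)-\beta_3H_*(a')-H_*(b')\in\R c
\]
with each $\beta_i$ close to $1$. Applying $S$ yields a
relation~\eqref{eq:relation} for $H_{t_*}$. It is nontrivial because $S$ does
not annihilate the whole basis. This contradiction shows that $S$ is
invertible, so all $\kappa_a$ are positive and $H_{t_*}$ has a tight normal
form, with variables in $Z_\gamma$.

Placements near $H_{t_*}$ then have loose normal forms. By the definition of
$t_*$, either $t_*=1$ or $x_m(t_*)=2\gamma$.
\end{proof}

\section{From the skeleton to a sphere}\label{sec:sphere}

\begin{lemma}[Vertex insertion]\label{lem:insertion}
Inserting a vertex at an interior point of a triangle of a convexifiable
realization in $\R^3$ gives a convexifiable realization.
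\end{lemma}

\begin{proof}
Follow a convexifying morph, keeping the barycentric coordinates of the new
vertex fixed. At the end, push that vertex slightly outward.
\end{proof}

\begin{proposition}[Thickening]\label{prop:sphere}
There are a stacked $2$-sphere $K$ that contains $G$ as a subgraph, and a
continuous map $P:Z\to\cE(K)$, such that $P(x)$ extends $G(x)$ and is
convexifiable whenever $x_m=1$. The complex $K$, and $P(x)$ for a given
$x\in Z\cap\{0,1\}^m$, can be computed in time $m^{O(1)}$.
\end{proposition}

\begin{proof}
\emph{A chain of tetrahedra.}
Say that a point is \emph{beyond} a face of a tetrahedron if the plane of the
face strictly separates it from the opposite vertex. Put
\[
 c_0=p_{-1}+3\varepsilon(p_{-2}-p_{-1}),\qquad
 \Delta_0=\conv(p_{-1},p_0,c_0,q).
\]
For $0\le i\le N+1$ we construct a tetrahedron $\Delta_i$ with a face
$F_i=p_{i-1}p_ic_i$ such that $p_{i+1}$ is beyond $F_i$. For $i=0$ this
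holds by the choice of the stem. For $i\ge1$, let
\begin{align*}
 a_i&=p_{i-1}+2\varepsilon(p_{i-2}-p_{i-1})+\varepsilon(c_{i-1}-p_{i-1}),\\
 b_i&=p_{i-1}+\varepsilon(p_{i-2}-p_{i-1})+2\varepsilon(c_{i-1}-p_{i-1}),
\end{align*}
and $\Delta_i=\conv(p_{i-1},p_i,a_i,b_i)$. The points $a_i,b_i$ are interior
to $F_{i-1}$. Thus $\Delta_i$ is nondegenerate and meets $\Delta_{i-1}$
exactly in the triangle $p_{i-1}a_ib_i$. We will take $c_i\in\{a_i,b_i\}$.
All these points lie in the convex hull of the $p_j$, so
$c_{i-1}=p_{i-2}+O(\varepsilon)$ uniformly in $i$, and
\[
 a_i,\,b_i=p_{i-1}+3\varepsilon(p_{i-2}-p_{i-1})+O(\varepsilon^2).
\]

Write $[a,b]=\det(p_i-p_{i-1},a-p_{i-1},b-p_{i-1})$. By (G4), both
$[a_i,p_{i+1}]$ and $[b_i,p_{i+1}]$ have the sign of $[p_{i-2},p_{i+1}]$,
while
\[
 [a_i,b_i]=-[b_i,a_i]=9\varepsilon^3[p_{i-2},p_{i-3}]+O(\varepsilon^4).
\]
Hence $p_{i+1}$ is beyond exactly one of the faces $p_{i-1}p_ia_i$ and
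$p_{i-1}p_ib_i$, which we call $F_i$. By (G4), this choice is the same for
all $x\in Z$.

Finish with $\Delta_{N+2}=\conv(F_{N+1},p_{N+2})$. By the last part of (G4),
both $p_{N+1}$ and $p_{N+2}$ are beyond $F_N$. Thus $\Delta_{N+2}$ meets
$\Delta_N$ only in the segment $p_Nc_{N+1}$, which lies in the triangle
shared by $\Delta_N$ and $\Delta_{N+1}$.

Gluing the tetrahedra in order gives an abstract ball. On its boundary, step
$i\le N+1$ inserts $a_i$ into $F_{i-1}$, then $b_i$ into the triangle
$p_{i-1}a_ic_{i-1}$, and then $p_i$ into $p_{i-1}a_ib_i$. The last step
inserts $p_{N+2}$ into $F_{N+1}$. The boundary is therefore a stacked sphere.
No edge is ever subdivided, so it contains $G$.

For $1\le i\le N+1$, the tetrahedron $\Delta_i$ lies within $O(\varepsilon)$
of the edge $p_{i-1}p_i$. By Lemma~\ref{lem:intended}, nonconsecutive ones
among these are disjoint. The two \emph{end tetrahedra} $\Delta_0$ and
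$\Delta_{N+2}$ lie within $O(\varepsilon)$ of $T$ and $T'$. They may be
pierced by the latches with $j=0$, so we dent them.

\emph{Dents.}
For each plate edge, let $D$ be the triangle with vertices
$(\xi_1,\xi_2)=(\pm1/2,\tau/2)$ and $(0,1)$. On $D$, let $\psi$ be the
pyramid function that is $1$ at $(0,\tau)$ and $0$ on $\partial D$. Put
$\psi=0$ outside these six triangles. Apply the vertical shear
$z\mapsto z+\psi$ to the two end tetrahedra, and leave all other tetrahedra
in place.

Each end tetrahedron has two faces that project onto its plate, up to moving
one corner by $O(\varepsilon)$. Its other faces, and the places where it is
attached, lie within $O(\varepsilon)$ of the plate boundary, where $\psi=0$.
In each of the two broad faces, insert the point over the centroid of the
plate. In each of the three resulting triangles, insert the points over
$(-1/2,\tau/2)$, $(1/2,\tau/2)$ and $(0,\tau)$, in this order. The second of
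these insertions creates the triangle over $D$, so the shear is linear on
every resulting face. This defines the stacked sphere $K$ and a continuous
family $P(x)$.

The shear is injective, so it remains to check that the dented tetrahedra
have no unwanted intersections with the others. They lie above height
$4-O(\varepsilon)$. The tetrahedra $\Delta_1,\Delta_N,\Delta_{N+1}$ reach that
height only where $\psi=0$, and their intersections were determined above.
Any other $\Delta_i$ that reaches it follows a latch or its first leg, and
the relevant part lies within $O(\rho)$ of a point $(s_j,0,0)$. If $j\ge1$,
the end tetrahedron is undented there and satisfies
$\lambda_j\ge-O(\varepsilon)$, so~\eqref{eq:half-space} separates it from
$\Delta_i$. If $j=0$, then~\eqref{eq:half-space} gives $\xi_2\ge3\tau/4$ on
$\Delta_i$. Hence $\psi\ge1/2$ over the relevant part, and the dented
tetrahedron passes above it. Thus $P(x)\in\cE(K)$.

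\emph{Unraveling.}
If $x_m=1$, every latch has $h=-1$ and stays at height at most $4-\rho$. The
shears by $t\psi$, $0\le t\le1$, then give a morph from the undented surface
to $P(x)$. The undented surface can be grown from the convex surface
$\partial\Delta_0$. To add $\Delta_i$, first insert $a_i$ and $b_i$ (if
$i\le N+1$). Then insert a vertex in the attaching triangle and move it
straight to $p_i$. This motion is a morph, since $\Delta_i$ meets the earlier
tetrahedra only in that triangle. Finally, insert the vertices of the dents.
Lemma~\ref{lem:insertion} shows that every stage is convexifiable.

The sphere has $O(N)=m^{O(1)}$ vertices. The points $a_i,b_i$ are
combinations of the $p_j$ whose coefficients have denominators dividing
$\varepsilon^{-(N+2)}$, and the dent vertices require boundedly many further
arithmetic operations. All bit lengths are therefore polynomial.
\end{proof}

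\section{Reachability classes and move counts}\label{sec:proofs}

For $d\ge3$, let $K_d$ be the $(d-3)$-fold suspension of $K$. Place $P(x)$
in the first three coordinates of $\R^d$, and place the suspension vertices
at $\pm e_4,\ldots,\pm e_d$. This gives a continuous map
$P_d:Z\to\cE(K_d)$. Morphs can be suspended, and the suspension of a convex
surface around the origin is convex. Thus $P_d(x)$ is convexifiable when
$x_m=1$.

Conversely, let $Q\in\cE(K_d)$. Let $F$ be the face formed by the suspension
vertices originally at $e_4,\ldots,e_d$, which is empty if $d=3$. Lift $Q$ to
$\R^{d+1}$ and take the quotient by the span of $F$. This gives a homogeneous
placement of $G$. Indeed, a relation~\eqref{eq:relation} in the quotient
lifts to a relation with nonnegative coefficients once each vertex of $F$ is
moved to the appropriate side, and two vertex-disjoint faces of $K_d$ would
then meet. The quotient can be identified with $\R^4$ continuously along any
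morph. The normal form does not depend on the identification, and we call it
the normal form of $Q$. Its coordinates are rational functions of $Q$ whose
degrees are bounded in terms of $d$.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $x$ be the indicator vector of a state $I$ that does not contain the key.
Then $P_d(x)$ is convexifiable if and only if a sequence of adjacent states
leads from $I$ to a state containing the key. A convexification in $L$ linear
steps yields such a sequence of length $O_d(m^2L)$.
\end{lemma}

\begin{proof}
Such a sequence gives a path in $Z$ from $x$ to a point with $x_m=1$, and
hence a morph to a convexifiable realization.

For the converse, note first that a convex $Q$ has no tight normal form. In a
tight placement, a dense segment $e$ near the $z$-axis has its midpoint in the
interior of the convex hull of the vertices. But a supporting hyperplane of
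the face $e\cup F$ of $Q$ would induce a nonzero affine function on the normal
form that vanishes on $e$ and is nonnegative at all vertices.

Proposition~\ref{prop:lock}, applied to a convexifying morph, therefore gives
a path $x(t)$ in $Z_\gamma$ from $x$ to a point with $x_m=2\gamma$.
By~\eqref{eq:support}, $I$ is connected to a state containing the key. During
one linear step, each $x_i(t)$ is a rational function of bounded degree. The
step thus splits into $O_d(m)$ points and intervals on which $I(x(t))$ is
constant. Consecutive values are nested by~\eqref{eq:support}, so at most $m$
additions or removals lead from one to the next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Ito et al.~\cite{Ito} proved that the following problem is PSPACE-complete:
given a graph, a threshold $k$ and two states $I,J$, decide whether a
sequence of adjacent states joins $I$ to $J$. Given an instance, add a key
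adjacent to every vertex outside $J$. From $J$ the key can be added at once.
Conversely, just before the key is first added, the current state is a subset
of $J$, and is therefore connected to $J$. So $I$ reaches a state containing
the key exactly when it reaches $J$ in the original graph.

Let $x$ and $x'$ be the indicator vectors of $I$ and $J\cup\{m\}$.
Lemma~\ref{lem:reduction} shows that (i) is PSPACE-hard. In a positive
instance, a path in $Z$ gives a morph from $P_d(x)$ to $P_d(x')$. In a
negative instance there is no such morph, because $P_d(x')$ is convexifiable
and $P_d(x)$ is not. Thus (ii) is PSPACE-hard.

For the upper bound we use the theorem of Canny~\cite{Canny88,Canny93}:
polynomial space suffices to decide whether two rational points lie in the
same component of a semialgebraic set given by a quantifier-free formula with
rational coefficients and polynomials of bounded degree. For fixed $d$,
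disjointness of two faces is expressed by such a formula of constant size.
Hence $\cE(K)$ and its subset $\mathcal C(K)$ of convex realizations have
formulas of polynomial size. This settles (ii). For (i), test whether $(P,0)$
and $(0,1)$ lie in the same component of
\[
 (\cE(K)\times\{0\})\cup(\mathcal C(K)\times[0,1])\cup(\R^{dn}\times\{1\}).
\]
Neither test needs to verify that $K$ is a sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
(i) The faces of the barycentric subdivision of a finite complex are the
independent sets of the complement of its edge graph. Add to that complement
a key adjacent to all other vertices, and take $k=1$. The given complex is
homeomorphic to
\[
 \Lambda=\Bigl\{x\in Z:\ x_m=0,\ \textstyle\sum_ix_i=1\Bigr\}.
\]
The map $P_d$ embeds $\Lambda$, because $x$ can be read from $P_d(x)$. Let
$\mathcal U$ be the union of the components of $\cE(K_d)$ that meet
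$P_d(\Lambda)$.

The only state containing the key is $\{m\}$, and it has no adjacent state.
By Proposition~\ref{prop:lock} and~\eqref{eq:support}, every
$Q\in\mathcal U$ has a tight normal form, with $x(Q)\in Z_\gamma$ and
$x_m(Q)\le\gamma$. In particular, $\mathcal U$ contains no convex realization.
Define a continuous map $R:\mathcal U\to\Lambda$ by
\[
 R(Q)_i=\frac{\max(x_i(Q)-\gamma,0)}{\sum_j\max(x_j(Q)-\gamma,0)}.
\]
The support of $R(P_d(x))$ is contained in that of $x$, so $R\circ P_d$ is
linearly homotopic to the identity of $\Lambda$. Borsuk's homotopy extension
theorem says that a map from a closed subset of a metric space to a finite
complex extends whenever it is homotopic to one that
extends~\cite{Borsuk}. Hence $P_d^{-1}:P_d(\Lambda)\to\Lambda$ extends to
$\mathcal U$. Sending all other components to one point and composing with
$P_d$ gives the retraction.

(ii) A token jump replaces one vertex of an independent set by another,
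preserving independence. For arbitrarily large $m$, there is a graph on $m-1$
vertices with two independent sets $I,J$ of a common size $k+1$ that are
joined by token jumps, but only by $2^{\Omega(m)}$ of them~\cite{BDPT}. With
threshold $k$, a jump is a removal followed by an addition, so $I$ and $J$
are connected states.

Conversely, consider a sequence of $s$ adjacent states from $I$ to $J$.
Discard those of size $k$, and choose a subset of size $k+1$ in each of the
others. Consecutive subsets lie in a common independent set or differ by at
most one jump, so we obtain a sequence of at most $ms$ jumps. Thus
$s\ge2^{\Omega(m)}$. Add the key as in the preceding proof. By
Lemma~\ref{lem:reduction}, the realization corresponding to $I$ is
convexifiable and requires $2^{\Omega(m)}$ linear steps. Its number of
vertices satisfies $m\le n\le m^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:centroid}]
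Guan~\cite[Theorems~3 and~6]{Guan} proves the following for a smooth
affine-equivariant center whose first-order response is symmetric and
definite on a connected open set $\Omega$. Finitely many center moves within
$\Omega$ join any two of its points. If $\Omega$ is invariant under
translations and positive scalings, then moves in one prescribed direction
reach a translated and scaled copy of any target.

Each component of $\cE(K)$ is such a set for both centroids, by the
covariance identities of~\cite[Section~3]{Guan}. The identity for the volume
centroid is stated there for Lipschitz domains, but its proof is a projective
change of variables in the enclosed region and applies to every realization.
For each kind of move in the corollary, $P$ can therefore be made convex
exactly when it is convexifiable, and Theorem~\ref{thm:main} applies. A
vertex-centroid move traces a linear step, so the last assertion follows from
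Theorem~\ref{thm:topology}(ii).
\end{proof}

\section{Discussion}\label{sec:discussion}

For polygons, one sign decides reachability. For spheres in dimension at
least three, no criterion checkable in polynomial time can do so unless
$\mathrm P=\mathrm{PSPACE}$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither
answer has short, efficiently checkable certificates in general. In $\R^3$
the obstruction comes from keeping the triangulation fixed, since subdivision
removes it~\cite{StarbirdB}.

The constants in Theorem~\ref{thm:lines} come from compactness, so our proof
gives no numerical bound on the size of the smallest sphere that cannot be
made convex. Finding that size is a natural next problem. We also do not know
whether the retractions in Theorem~\ref{thm:topology} can be improved to
homotopy equivalences with unions of components, or whether some spheres
require doubly exponentially many linear steps.

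\appendix
\section{Choices in general position}\label{app:generic}

Every new object in Section~\ref{sec:skeleton} depends on boundedly many
parameters. These range over a box of moderate size and must avoid the zeros
of polynomially many nonzero polynomials of bounded degree. A grid in the box
with more points per side than the sum of the degrees contains a valid
choice, which exhaustive search finds in polynomial time.

We use a common mesh within each of the boundedly many rounds below. Every
object is a rational function of bounded degree in boundedly many parameters,
so its coordinates have polynomially bounded numerators and denominators.
This makes the nonzero distances, angles and determinants moderate. It
remains to check that the excluded conditions are proper.

\paragraph{Condition (G1).}
Choose the objects in the following order: plates, first guides of the
latches, stems, node rods, links, remaining guides, stops. The first three
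kinds do not depend on $\Gamma$. Choose the plates so that no line of a plate
edge contains a vertex or latch point of the other plate.

The first guide of latch $j$ ranges over a pencil in the plane $\lambda_j=0$.
Apart from the plate edge, no earlier line contains the center of this pencil
or lies in its plane, because the slopes $\mu_j$ are distinct. A generic
member is therefore skew to all the other earlier lines.

A link is a generic transversal of two skew lines $R,R'$. It is
nonhorizontal, and it is skew to any given line $L\ne R,R'$. For otherwise
the plane through $L$ and a generic point of $R$ would contain $R'$. It would
then be the fixed plane spanned by $L$ and $R'$, and would also contain $R$.
We extend the link slightly past its two crossing points.

Every remaining line is free, or ranges over an open set of lines through a
prescribed point. That point lies only on the earlier lines that are meant to
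contain it, so a generic choice is skew to all the others.

\paragraph{Condition (G2).}
Both guides of an adder or a link are chosen after all rods. Consider two
ports at distinct parameters $s_1,s_2$, and write them as $n_i\cdot D_{s_i}w$
with $n_i\ne0$. Their determinant is a polynomial in the guide directions
$u,u'$. At $u=u'$ it equals $(s_2-s_1)(n_1\cdot u)(n_2\cdot u)$, so it is not
identically zero.

\paragraph{Conditions (G3) and (G4).}
Choose the dense segments first, each from a box of size proportional to
$\eta$ in $\B$. Next choose the zigzag vertices adjacent to legs, and then
the other zigzag vertices. Each zigzag vertex ranges over a horizontal disk
of radius $1/3$.

For the angle bound, it must avoid two disks of small constant radius. Their
centers are the vertices two steps away along the path, where a leg is
represented by its point of height $1$. Disjointness of edges excludes only
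polynomially many lines in the plane of the vertex. So does noncoplanarity
of four consecutive points, for the vertex chosen last among them.

Sliding a rod end along its leg does not change the orientation of a
quadruple that contains both ends of that leg. In particular, a rod and the
feet of its two legs are never coplanar, since the guides are skew. The only
other quadruples that depend on $w$ consist of a rod, one foot, and the
adjacent zigzag vertex. At rest, the first three points span a plane that
meets $z=1$ in a line. Choose the zigzag vertex at constant distance from
this line. The volume is then moderate independently of $\rho$, and it
changes only by $O(\rho)$.

The last part of (G4) confines $p_{N-2}$ to an open double wedge in the plane
$z=1$, with apex on the stem of $T'$. Its angle is an absolute constant,
which the horizontal shrinking does not change. In every case, a box of
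constant size remains available before the exceptional lines are removed.

\begin{thebibliography}{99}\small

\bibitem{Alamdari}
S.~Alamdari et al. How to morph planar graph drawings.
\emph{SIAM J. Comput.} 46 (2017), 824--852.

\bibitem{Alt}
H.~Alt, C.~Knauer, G.~Rote, and S.~Whitesides. On the complexity of the
linkage reconfiguration problem. In \emph{Towards a Theory of Geometric
Graphs}, Contemp. Math. 342, AMS, 2004, 1--13.

\bibitem{Borsuk}
K.~Borsuk. \emph{Theory of Retracts}. PWN, Warsaw, 1967.

\bibitem{BDPT}
N.~Bousquet, B.~Durain, T.~Pierron, and S.~Thomass\'e. Extremal independent
set reconfiguration. arXiv:2301.02020, 2023.

\bibitem{Cairns}
S.~S. Cairns. Deformations of plane rectilinear complexes.
\emph{Amer. Math. Monthly} 51 (1944), 247--252.

\bibitem{Canny88}
J.~Canny. Some algebraic and geometric computations in PSPACE. In
\emph{Proc. 20th STOC}, 1988, 460--467.

\bibitem{Canny93}
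J.~Canny. Computing roadmaps of general semi-algebraic sets.
\emph{Comput. J.} 36 (1993), 504--514.

\bibitem{Chow}
W.-L. Chow. On the geometry of algebraic homogeneous spaces.
\emph{Ann. of Math.} 50 (1949), 32--67.

\bibitem{CDR}
R.~Connelly, E.~D. Demaine, and G.~Rote. Infinitesimally locked self-touching
linkages with applications to locked trees. In \emph{Physical Knots},
Contemp. Math. 304, AMS, 2002, 287--311.

\bibitem{Firman}
O.~Firman, T.~Hegemann, B.~Klemz, F.~Klesen, M.~D. Sieper, A.~Wolff, and
J.~Zink. Morphing graph drawings in the presence of point obstacles.
arXiv:2311.14516, 2023.

\bibitem{Guan}
Y.~Guan. Exact reachability under vertex- and area-centroid control.
arXiv:2607.22981, 2026.

\bibitem{Hatcher}
A.~E. Hatcher. A proof of the Smale conjecture,
$\mathrm{Diff}(S^3)\simeq\mathrm O(4)$. \emph{Ann. of Math.} 117 (1983),
553--607.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri,
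R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems.
\emph{Theoret. Comput. Sci.} 412 (2011), 1054--1065.

\bibitem{Knoblauch}
T.~Knoblauch. A trivial link with no linear unlinking.
\emph{Proc. Amer. Math. Soc.} 96 (1986), 709--714.

\bibitem{Mnev}
N.~E. Mn\"ev. The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties. In \emph{Topology and
Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988,
527--543.

\bibitem{Reif}
J.~H. Reif. Complexity of the mover's problem and generalizations. In
\emph{Proc. 20th FOCS}, 1979, 421--427.

\bibitem{Schottenloher}
M.~Schottenloher. \emph{A Mathematical Introduction to Conformal Field
Theory}, 2nd ed. Springer, 2008.

\bibitem{StarbirdA}
M.~Starbird. A complex which cannot be pushed around in $E^3$.
\emph{Proc. Amer. Math. Soc.} 63 (1977), 363--367.

\bibitem{StarbirdB}
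M.~Starbird. Linear isotopies in $E^3$.
\emph{Proc. Amer. Math. Soc.} 65 (1977), 342--346.

\bibitem{Steinitz}
E.~Steinitz and H.~Rademacher. \emph{Vorlesungen \"uber die Theorie der
Polyeder}. Springer, 1934.

\bibitem{TOPP}
E.~D. Demaine, J.~S.~B. Mitchell, and J.~O'Rourke, editors. \emph{The Open
Problems Project}, Problem~60: Transforming polygons via vertex-centroid
moves.

\end{thebibliography}
\end{document}
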